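# A short proof of the existence of stationary correctors for random parabolic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geng and Xu proved that a parabolic system whose random coefficients satisfy a space-time spectral gap inequality has stationary correctors. They also bounded all moments of the correctors and flux correctors. We give a short proof of this theorem. The gradient bound comes from applying the spectral gap to an average of the *length* of the corrector gradient, and the correctors are then obtained from Plancherel's theorem. The only regularity result used is Meyers' local inequality. The proof also gives stretched exponential moments and improves the two-dimensional growth bound from $\log^{3/4}$ to $\log^{1/2}$.

## 1. The result

### Setting

Write $z=(x,t)\in\mathbb R^{d+1}$ and $\rho(z)=\max(|x|,|t|^{1/2})$. The parabolic cubes $Q_r(z)=B_r(x)\times(t-r^2,t+r^2)$ are the balls of the metric $\rho(z-z')$. Their volume is proportional to $r^n$, where $n=d+2$. Set $Q_r=Q_r(0)$, let $\kappa Q$ be the concentric cube with $\kappa$ times the radius of $Q$, and put

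$$
(f)_Q=\frac1{|Q|}\int_Qf,\qquad [f](z)=(|f|^2)_{Q_1(z)}^{1/2},\qquad \|F\|_p=(\mathbb E|F|^p)^{1/p}.
$$

The operators $\nabla$ and $\Delta$ act in $x$. The operators $\bar\nabla$ and $\bar\Delta$ act in all $d+1$ variables, with $\partial_{d+1}=\partial_t$.

Unknowns take values in $\mathbb R^N$. A coefficient field $a$ is measurable and satisfies, for a fixed $\mu\in(0,1)$,

$$
P\cdot a(z)P\ge\mu|P|^2,\qquad |a(z)P|\le\mu^{-1}|P|\qquad(P\in\mathbb R^{N\times d}).\tag{1}
$$

No symmetry or smoothness is assumed. The law $\mathbb P$ of $a$ is a translation-invariant Borel probability measure on $L^2_{\rm loc}$. It satisfies the spectral gap inequality

$$
\operatorname{Var}F\le\lambda\,\mathbb E(\mathcal DF)^2,\qquad
(\mathcal DF)^2:=\int_{\mathbb R^{d+1}}\Big(\Big|\frac{\partial F}{\partial a}\Big|\Big)_{Q_1(z)}^2dz.\tag{2}
$$

Here $\partial F/\partial a$ is defined by $\dot F:=\frac{d}{d\varepsilon}F(a+\varepsilon\dot a)|_{\varepsilon=0}=\int\frac{\partial F}{\partial a}\cdot\dot a$ for bounded $\dot a$.

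A random field $f$ is *stationary* if, for each $y$, $f(a,\cdot+y)=f(a(\cdot+y),\cdot)$ almost surely. Constants $C$ depend only on $d,N,\mu,\lambda$.

**Theorem.** *Let $d\ge2$ and let $e\in\mathbb R^{N\times d}$ with $|e|=1$. There are an exponent $\gamma=\gamma(d,N,\mu)$ and random fields $\phi$ and $\sigma_{kl}=-\sigma_{lk}$, $1\le k,l\le d+1$, with the following properties.*

*(i) Set $\bar ae=\mathbb E\,a(e+\nabla\phi)$, $(q_1,\dots,q_d)=\bar ae-a(e+\nabla\phi)$ and $q_{d+1}=\phi$. Almost surely, in the weak sense on $\mathbb R^{d+1}$,*

$$
\partial_t\phi=\nabla\cdot a(e+\nabla\phi),\qquad
\bar\Delta\sigma_{kl}=\partial_kq_l-\partial_lq_k,\qquad
\sum_{k=1}^{d+1}\partial_k\sigma_{kl}=q_l.\tag{3}
$$

*(ii) The fields $\phi$, $\sigma_{ij}$ for $i,j\le d$, and $\bar\nabla\sigma$ are stationary and have mean zero. For all $p\ge1$ and all $z$,*

$$
\big\|[(\phi,\nabla\phi,\sigma_{ij},\bar\nabla\sigma)](z)\big\|_p\le Cp^\gamma.
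$$

*(iii) For all $i\le d$, $p\ge1$ and $z$,*

$$
\big\|[\sigma_{d+1,i}](z)\big\|_p\le Cp^\gamma
\begin{cases}\log^{1/2}(2+\rho(z)),&d=2,\\ 1,&d\ge3.\end{cases}
$$

*If $d\ge3$, then $\sigma_{d+1,i}$ is also stationary.*

*(iv) Up to deterministic additive constants, $\phi$ and $\sigma_{ij}$ $(i,j\le d)$ are the only stationary weak solutions of their equations with finite second moments.*

This contains the main theorem of Geng and Xu [GX, Theorem 1.1]. Their fourth equation, $\sum_{i\le d}\partial_i\sigma_{d+1,i}=\mathbb E\phi-\phi$, is the case $l=d+1$ of the last equation in (3). Their increment bounds follow from $|(f)_{Q_1(z)}-(f)_{Q_1}|\le[f](z)+[f](0)$. We do not revisit their applications to homogenization errors.

Two conventions deserve mention. In [GX] the upper bound in (1) is written for the quadratic form, but the proofs use the operator bound, which is also the hypothesis stated in the sequel [PWX]. We read their comment that $\sigma_{d+1,i}$ "is not stationary" as saying that stationarity is not asserted, since for constant $a$ all correctors vanish.

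### Previous work

For random coefficients depending on space and time, Armstrong, Bordas and Mourrat [ABM] proved algebraic homogenization rates under finite range of dependence. Bella, Chiarini and Fehrman [BCF] proved sublinearity of correctors under ergodicity. Geng and Xu [GX] obtained stationary correctors under (2), using the space-time flux corrector of Geng and Shen [GS]. Their bound in (iii) is $\log^{3/4}$, and the dependence on $p$ is unspecified. The theorem is used in that form in [PWX], and I know of no other proof.

The proof in [GX] follows the elliptic method of [NS, GO, GNO], in the streamlined form of Josien and Otto [JO]; see [GQ] for a recent version. One estimates linear averages of $\nabla\phi$ by an annealed Meyers inequality. One then recovers the energy from these averages by a refined Caccioppoli inequality and closes the estimate by absorption.

### What is new

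The proof below makes three simplifications.

1. **The gradient bound uses a nonlinear average.** We apply (2) to the average of $\sqrt{1+|e+\nabla\phi|^2}$ over a cube of radius $R$, after a massive regularization. Meyers' inequality loses $R^{n/m}$ with $m>2$, while concentration gains $R^{-n/2}$. This closes the estimate in a few lines. The refined Caccioppoli inequality and the passage from linear averages back to energy [GX, Lemma B.1 and Steps 4–5 of Proposition 2.1] are not needed.

2. **No annealed Calderón–Zygmund theory is used.** An elementary pathwise inequality, Lemma 1, replaces [GX, Proposition 2.3] and Shen's real-variable theorem on which it rests.

3. **The flux corrector is constructed and estimated at once**, by dominated convergence in Fourier space. For this part [GX] uses the sublinearity theory of [BCF], spectral calculus, a Liouville theorem, further sensitivity computations, parabolic fractional integration and heat kernel estimates.

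The additional conclusions are the exponent $1/2$ for $d=2$, the stationarity of all of $\sigma$ for $d\ge3$, and the factor $p^\gamma$, which amounts to stretched exponential moments.

Several ingredients have precedents. The massive regularization, the dual representation of $\partial F/\partial a$ and absorption are standard in the elliptic works above. Logarithmic Sobolev inequalities were applied directly to elliptic corrector gradients, using Green functions, in [BO, BMN]. Lemma 1 has the form of the Córdoba–Fefferman inequality [CF]; for the link between reverse Hölder and weighted inequalities, see [Sh].

## 2. Deterministic estimates

Fix $\beta\in(0,1]$ and set

$$
Du=(\nabla u,\sqrt\beta\,u),\qquad D^*(f,f_0)=-\nabla\cdot f+\sqrt\beta f_0,\qquad A=a\oplus I.
$$

Thus $D^*AD=\beta-\nabla\cdot a\nabla$. Constants are independent of $\beta$ unless written $C_\beta$. We first recall two classical facts.

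**The energy estimate.** Let $\eta=\exp(-c\sqrt\beta|x|-c\beta|t|)$, with $c=c(\mu)>0$ small, and let $w\in\{1,\eta,\eta^{-1}\}$. If $wf\in L^2$, then $\partial_tu+D^*ADu=D^*f$ has a unique solution with $wDu\in L^2$. Writing $Sf=Du$, we have

$$
\|w\,Sf\|_{L^2}\le C\|wf\|_{L^2}.\tag{4}
$$

For $w=1$ this is Lions' theorem for bounded coercive forms [LM]. In general, the form in the equation for $U=wu$ differs from $\int DV\cdot ADU$ by at most $Cc\int|DU||DV|$. It is therefore still coercive, and the same theorem applies.

Let $T$ be the corresponding operator for $-\partial_t+D^*A^*D$. It also satisfies (4). Testing each equation with the solution of the other gives

$$
\int g\cdot Sf=\int Tg\cdot f.\tag{5}
$$

This holds for $f,g\in L^2$, and by density whenever $\eta f,\eta^{-1}g\in L^2$.

**Meyers' inequality** ([GiS]; see also [ABES] and [ABM, Appendix B]). There is $m>2$, depending only on the dimensions and $\mu$, with the following property. If $\pm\partial_tu-\nabla\cdot a\nabla u=\nabla\cdot f$ in $2Q$, then $U=|\nabla u|+\|f\|_{L^\infty}$ satisfies

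$$
(U^m)_Q^{1/m}\le C(U^2)_{2Q}^{1/2}.
$$

As usual, the right side can be replaced by $C(U)_{2Q}$. To recall why, let $\Lambda<\infty$ be the supremum of $|Q'|(U^m)_{Q'}^{1/m}$ over cubes with $2Q'\subset2Q$. Cover $Q'$ by boundedly many cubes of a quarter of its radius, centred in $Q'$. Apply the inequality on each, and interpolate $L^2$ between $L^1$ and $L^m$. This gives $\Lambda\le\frac12\Lambda+C\int_{2Q}U$.

The massive version follows by Agmon's device of adding a space variable $y$. Suppose $\pm\partial_tu+D^*ADu=\nabla\cdot f$ in $4Q$. Then $ue^{i\sqrt\beta y}$ solves a massless system with coefficients $a\oplus I$ and source $\nabla\cdot(fe^{i\sqrt\beta y})$. Its spatial gradient has length $|Du|$. Hence, for some $m=m(d,N,\mu)>2$,

$$
(|Du|^m)_Q^{1/m}\le C(|Du|)_{4Q}+C\|f\|_{L^\infty}.\tag{6}
$$

Fix this $m$, and put $\gamma=m/(m-2)$ and $s=4\gamma$.

**Lemma 1.** *Let $X\ge0$ be bounded and continuous, and let $W(z)=\sup_{r>0}(X^s)_{Q_r(z)}^{1/s}$. For every $g\in L^2$,*

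$$
\|X\,Tg\|_{L^2}\le C\|Wg\|_{L^2}.
$$

*Proof.* We may assume $X\not\equiv0$, so that $0<W<\infty$. Note that $X\le W$. Write $g=\sum_{j\in\mathbb Z}g_j$, where $g_j=g\mathbf 1_{\{2^{j-1}<W\le2^j\}}$, and let $E_k=\{X>2^k\}$. We claim that

$$
\|Tg_j\|_{L^2(E_k)}\le C\min(1,4^{j-k})\|g_j\|_{L^2}.\tag{7}
$$

For $k\le j$ this follows from (4). Suppose $k>j$ and $g_j\ne0$. The open set $O=\{W>2^j\}$ contains $E_k$, and $g_j=0$ on $O$.

Take a Whitney covering of $O$. Explicitly, let $r(z)$ be the $\rho$-distance to $O^c$, choose a maximal disjoint family $Q_{r(z_i)/20}(z_i)$ with $z_i\in O$, and set $Q^i=Q_{r(z_i)/8}(z_i)$. Since $r$ is $1$-Lipschitz, the $Q^i$ cover $O$, and the cubes $4Q^i\subset O$ have bounded overlap.

Each $Q^i$ lies in a cube of radius $2r(z_i)$ centred at a point where $W\le2^j$. Chebyshev's inequality gives $|Q^i\cap E_k|\le C2^{(j-k)s}|Q^i|$. Since $s(1-2/m)=4$, Hölder's inequality and (6) with $f=0$ yield

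$$
\int_{Q^i\cap E_k}|Tg_j|^2
\le C\Big(\frac{|Q^i\cap E_k|}{|Q^i|}\Big)^{1-2/m}\int_{4Q^i}|Tg_j|^2
\le C\,16^{j-k}\int_{4Q^i}|Tg_j|^2.
$$

Summing over $i$ and using (4) proves (7). Consequently

$$
2^k\|Tg\|_{L^2(E_k)}\le C\sum_j2^{-|j-k|}\,2^j\|g_j\|_{L^2}.
$$

Take $\ell^2$ norms in $k$. Young's convolution inequality and $X^2\le4\sum_k4^k\mathbf 1_{E_k}$ finish the proof. ∎

## 3. The probabilistic estimate

Let $\tilde e=(e,0)$. Define the massive corrector by $D\phi_\beta=-S(A\tilde e)$, and set $G=\tilde e+D\phi_\beta$. Then

$$
\beta\phi_\beta+\partial_t\phi_\beta=\nabla\cdot a(e+\nabla\phi_\beta).\tag{8}
$$

For two coefficient fields $a$ and $a'$, subtracting the equations gives $G'-G=-S((A'-A)G')$. By (4), $\eta G\in L^2$ therefore depends continuously on $a\in L^2_{\rm loc}$, so it is measurable. It is also differentiable along bounded perturbations, with

$$
\dot G=-S(\dot AG).\tag{9}
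$$

For this last statement we use (4) with $\mu/2$ in place of $\mu$.

Uniqueness makes $\phi_\beta$ stationary. By (4), $\int\eta^2|G|^2\le C\int\eta^2$ for every $a$. Hence

$$
\sup_{a,z}\,[G](z)\le C_\beta,\qquad \mathbb E|G|^2\le C.\tag{10}
$$

From now on we take $p\ge2s$. The bounds for smaller $p$ follow by Jensen's inequality.

**Proposition 2.** *We have $\|[G](0)\|_p\le Cp^{\gamma-1}$. For $H\in\{G,AG\}$ and every deterministic Schwartz function $g$,*

$$
\Big\|\int g\cdot(H-\mathbb EH)\Big\|_p\le Cp^\gamma\|g\|_{L^2}.\tag{11}
$$

*Proof.* Put $M=\|[G](0)\|_p$, which is finite by (10).

*Step 1: the spectral gap in $L^p$.* Let $F$ be bounded, differentiable and centred. Apply (2) to $|F|^{p/2}$, and use $(\mathbb E|F|^{p/2})^2\le\mathbb EF^2\,\mathbb E|F|^{p-2}$ and Hölder's inequality. This gives

$$
\|F\|_p^p\le\Big(\|F\|_2^2+\tfrac14\lambda p^2\|\mathcal DF\|_p^2\Big)\|F\|_p^{p-2}.
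$$

Using (2) once more, we obtain for every bounded differentiable $F$

$$
\|F-\mathbb EF\|_p\le\sqrt\lambda\,p\,\|\mathcal DF\|_p.\tag{12}
$$

*Step 2: sensitivity.* Suppose that $F$ is bounded and

$$
\dot F=\int\big(g_1\cdot\dot G+g_2\cdot\dot AG\big),\qquad |g_1|+|g_2|\le g_0.
$$

Here $g_1$ and $g_2$ may be random, while $g_0$ is deterministic, bounded and compactly supported. We show that

$$
\|F-\mathbb EF\|_p\le CpM\|g_0\|_{L^2}.\tag{13}
$$

By (9) and (5), $\dot F=\int(g_2-Tg_1)\cdot\dot AG$. Let $X=[[G]]$ be the twice averaged field, and let $W$ be as in Lemma 1. Cauchy–Schwarz, Fubini and Lemma 1 give, for every $a$,

$$
(\mathcal DF)^2\le\int[g_2-Tg_1]^2[G]^2=\int|g_2-Tg_1|^2X^2\le C\int g_0^2W^2.
$$

Since $W$ is stationary, Minkowski's inequality gives $\|\mathcal DF\|_p\le C\|g_0\|_{L^2}\|W(0)\|_p$.

Let $W_L$ be defined like $W$, using only radii $r\le L$. The Hardy–Littlewood maximal theorem in $L^{p/s}$, where $p/s\ge2$, and Jensen's inequality give

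$$
|Q_L|\,\mathbb EW_L(0)^p=\mathbb E\int_{Q_L}W_L^p\le C^p\,\mathbb E\int_{Q_{2L}}X^p\le C^p|Q_{2L}|M^p.
$$

Letting $L\to\infty$ yields $\|W(0)\|_p\le CM$. Now (13) follows from (12).

*Step 3: absorption.* For $R\ge1$, take

$$
F=\big(\sqrt{1+|G|^2}\,\big)_{Q_{4R}}.
$$

By (10), $F$ is bounded and $\mathbb EF\le C$. The integrand is a smooth $1$-Lipschitz function of $G$, so Step 2 applies with $g_0=|Q_{4R}|^{-1}\mathbf 1_{Q_{4R}}$. Thus

$$
\|F\|_p\le C+CpR^{-n/2}M.
$$

On the other hand, (6) applied to (8) gives

$$
[G](0)\le(|G|^m)_{Q_1}^{1/m}\le R^{n/m}(|G|^m)_{Q_R}^{1/m}\le CR^{n/m}F.
$$

Therefore, for some $C_0\ge1$,

$$
M\le C_0R^{n/m}+C_0\,p\,R^{n/m-n/2}M.
$$

Since $m>2$, we can choose $R$ with $R^{n/2-n/m}=2C_0p$. This gives $M\le Cp^{2/(m-2)}=Cp^{\gamma-1}$.

Finally, Step 2 applied to $\int g\cdot G$ and to $\int g\cdot AG$, with $g_0=C|g|$, proves (11) for $g\in C_c^\infty$. By (10), it extends to Schwartz functions. ∎

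## 4. The corrector

Write $\zeta=(\xi,\tau)$ for the Fourier variable, with $\hat g(\zeta)=\int e^{-i\zeta\cdot z}g(z)\,dz$. Put

$$
\omega(\xi,\tau)=\frac{|\xi|^2}{\tau^2+|\xi|^4}.
$$

For $\xi\ne0$, rescaling $\tau$ by $|\xi|^2$ gives

$$
\int_{\mathbb R}\omega\,d\tau=\pi,\qquad \int_{\mathbb R}|\tau|^{1/2}\omega\,d\tau=C|\xi|.\tag{14}
$$

The first identity is the reason why $\phi$ is stationary in every dimension.

Stationarity and (8) give $\mathbb E\nabla\phi_\beta=0$ and $\mathbb E\phi_\beta=0$. Rewrite (8) as

$$
(\beta+\partial_t-\Delta)\phi_\beta=\nabla\cdot h,\qquad
h=a(e+\nabla\phi_\beta)-\mathbb E\,a(e+\nabla\phi_\beta)-\nabla\phi_\beta.
$$

Given $g\in C_c^\infty$, test this equation with the Schwartz function $v$ defined by $\hat v=\hat g/(\beta-i\tau+|\xi|^2)$. This is allowed by (10). We get $\int g\phi_\beta=-\int\nabla v\cdot h$, so (11) and Plancherel's theorem yield

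$$
\Big\|\int g\phi_\beta\Big\|_p^2\le Cp^{2\gamma}\int|\hat g|^2\omega\,d\zeta.\tag{15}
$$

Fix $\chi\in C_c^\infty(B_1)$ with $\int\chi=1$, and put $b(t)=\int\chi(x)\phi_\beta(x,t)\,dx$. Let $\theta_\varepsilon\ge0$ be a mollifier in time. Then $\theta_\varepsilon*b(t)$ has the form $\int g\phi_\beta$ with $|\hat g(\xi,\tau)|\le|\hat\chi(\xi)|$. By (15) and (14),

$$
\|\theta_\varepsilon*b(t)\|_p\le Cp^\gamma\qquad\text{for all }t,\varepsilon.
$$

Minkowski's inequality and Fatou's lemma give the same bound for the random variable $\|b\|_{L^2(-1,1)}$. Poincaré's inequality in $x$ gives

$$
[\phi_\beta](0)\le C[\nabla\phi_\beta](0)+C\|b\|_{L^2(-1,1)}.
$$

Together with Proposition 2, this proves

$$
\big\|[(\phi_\beta,\nabla\phi_\beta)](0)\big\|_p\le Cp^\gamma.\tag{16}
$$

Along a sequence $\beta\to0$, the pair $(\phi_\beta,\nabla\phi_\beta)$ therefore converges weakly in $L^2(\mathbb P;L^2(Q_R))$, for every $R$, to a pair $(\phi,\nabla\phi)$. Stationarity, zero mean and equation (8) pass to the weak limit, and $\beta\phi_\beta\to0$. The bounds (11), (15) and (16) pass to the limit by weak lower semicontinuity.

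This proves (i) and (ii) for $\phi$. The corrector equation says exactly that $\sum_{k\le d+1}\partial_kq_k=0$. Moreover $\|[q](0)\|_p\le Cp^\gamma$, and for $K\in C_c^\infty(\mathbb R^{d+1})$,

$$
\|K*q_l(z)\|_p^2\le Cp^{2\gamma}
\begin{cases}\int|\hat K|^2\,d\zeta,&l\le d,\\[2pt] \int|\hat K|^2\omega\,d\zeta,&l=d+1.\end{cases}\tag{17}
$$

## 5. The flux corrector

Let $\psi\ge0$ be a smooth radial function of integral one, supported in the Euclidean unit ball of $\mathbb R^{d+1}$. For $R\ge1$ put $\psi_R=R^{-d-1}\psi(\cdot/R)$. Let $\Gamma$ be the fundamental solution of $\bar\Delta$, and set $\Gamma_R=\Gamma-\Gamma*\psi_R$. By the mean value property, $\Gamma_R$ has compact support. It belongs to $W^{1,1}$, and

$$
\bar\Delta\Gamma_R=\delta_0-\psi_R,\qquad \hat\Gamma_R(\zeta)=\frac{\hat\psi(R\zeta)-1}{|\zeta|^2}.
$$

Define

$$
\sigma^R_{kl}=\partial_k\Gamma_R*q_l-\partial_l\Gamma_R*q_k,\qquad q^R=q-\psi_R*q.
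$$

The field $\sigma^R$ is stationary, centred and skew-symmetric. Since $q$ is divergence-free,

$$
\bar\Delta\sigma^R_{kl}=\partial_kq^R_l-\partial_lq^R_k,\qquad \sum_k\partial_k\sigma^R_{kl}=q^R_l.\tag{18}
$$

We bound $\sigma^1$ and then let $R\to\infty$ in $\sigma^R-\sigma^1$.

**Small scales.** On $Q_1$, the field $\sigma^1$ depends only on $q\mathbf 1_{Q_2}$. Since $(1+|\zeta|^2)\hat\Gamma_1$ is bounded, Plancherel's theorem gives $[(\sigma^1,\bar\nabla\sigma^1)](0)\le C\|q\|_{L^2(Q_2)}$. Hence

$$
\big\|[(\sigma^1,\bar\nabla\sigma^1)](z)\big\|_p\le Cp^\gamma\qquad\text{for all }z.\tag{19}
$$

**Large scales.** The difference $\sigma^R-\sigma^1$ is a sum of convolutions of components of $q$ with the kernels $K_R=\partial_k(\Gamma_R-\Gamma_1)\in C_c^\infty$. Their transforms

$$
\hat K_R(\zeta)=i\zeta_k\,\frac{\hat\psi(R\zeta)-\hat\psi(\zeta)}{|\zeta|^2}
$$

converge for $\zeta\ne0$ as $R\to\infty$. Uniformly in $R\ge1$,

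$$
|\hat K_R(\zeta)|^2\le C\Theta(|\zeta|),\qquad \Theta(r):=r^{-2}(1+r)^{-d-2}.
$$

By (17) and dominated convergence, each field in the table below is Cauchy in $L^p(\mathbb P)$ as $R\to\infty$, uniformly in $z$, provided the corresponding integral is finite. Its $L^p(\mathbb P)$ norm is then at most $Cp^\gamma$. The integrals containing $\omega$ are bounded using $|\zeta|\ge|\xi|$ and (14).

| Field | Dominating integral | Finite for |
|---|---|---|
| $\bar\nabla(\sigma^R-\sigma^1)$ | $\int(1+\lvert\zeta\rvert)^{-d-2}(1+\omega)\,d\zeta$ | all $d$ |
| $\sigma^R_{ij}-\sigma^1_{ij}$, $i,j\le d$ | $\int_{\mathbb R^{d+1}}\Theta(\lvert\zeta\rvert)\,d\zeta$ | $d\ge2$ |
| $\sigma^R_{d+1,i}-\sigma^1_{d+1,i}$ | $\int_{\mathbb R^{d+1}}\Theta(\lvert\zeta\rvert)\,d\zeta+\pi\int_{\mathbb R^d}\Theta(\lvert\xi\rvert)\,d\xi$ | $d\ge3$ |

The majorant in the first row also shows that $\psi_R*q\to0$.

It remains to treat $\sigma_{3i}$ for $d=2$. Subtract from $\sigma^R_{3i}$ the random constant $(\sigma^R_{3i}-\sigma^1_{3i})(0)$, and add it to $\sigma^R_{i3}$. This preserves (18), skew-symmetry and the gradients. At the point $z$, the multiplier in (17) acquires the factor $e^{i\zeta\cdot z}-1$. With $r=\rho(z)$,

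$$
|e^{i\zeta\cdot z}-1|^2\le C\min\big(1,\ r|\xi|+r|\tau|^{1/2}\big).
$$

Using both identities in (14), the dominating integral is now

$$
\int|e^{i\zeta\cdot z}-1|^2\,\Theta(|\zeta|)(1+\omega)\,d\zeta
\le C+C\int_{\mathbb R^2}\frac{\min(1,r|\xi|)}{|\xi|^2(1+|\xi|)^4}\,d\xi
\le C\log(2+r).
$$

So the normalized difference converges in $L^p(\mathbb P)$ at every $z$, with norm at most $Cp^\gamma\log^{1/2}(2+\rho(z))$.

In every case the bounds are locally uniform in $z$. By Minkowski's inequality and dominated convergence, $\sigma^R$ converges in $L^p(\mathbb P;H^1(Q))$ on every cube $Q$ to a skew-symmetric field $\sigma$. Passing to the limit in (18) gives (3). The gradient of $\sigma$ is stationary and centred, as is every component from which no constant was subtracted. Adding (19) to the bounds above proves (ii) and (iii).

## 6. Uniqueness

Let $u$ be the difference of two stationary correctors with finite second moments. Caccioppoli's inequality gives

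$$
(|\nabla u|^2)_{Q_R}\le CR^{-2}(|u|^2)_{Q_{2R}}.
$$

Take expectations and let $R\to\infty$. We get $\nabla u=0$, and then $\partial_tu=0$ by the equation. The difference of two choices of $\sigma_{ij}$ is harmonic on $\mathbb R^{d+1}$, so the same argument applies with $\bar\nabla$. In both cases the difference is a translation-invariant random variable in $L^2(\mathbb P)$.

Such a variable is constant, because (2) implies ergodicity. Indeed, let $\Pi_RF$ be the average of $F(a(\cdot+y))$ over $y\in Q_R$. Suppose first that $F$ is a smooth compactly supported function of finitely many integrals $\int g_i\cdot a$, with $g_i\in C_c^\infty$. For large $R$,

$$
\Big|\frac{\partial\,\Pi_RF}{\partial a}\Big|\le C_FR^{-n}\mathbf 1_{Q_{2R}},
$$

so $\operatorname{Var}\Pi_RF\to0$ by (2). These $F$ are dense in $L^2(\mathbb P)$ and $\Pi_R$ is a contraction, so the same holds for every $F\in L^2(\mathbb P)$. An invariant $F$ equals $\Pi_RF$ and therefore has variance zero. This proves (iv) and completes the proof of the theorem. ∎
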